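\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title{A polynomial transfer principle for unirationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erman and Riedl proved that a unirational hypersurface stays unirational when its variables are replaced by forms of one degree and of high collective strength. We show that a single polynomial identity accounts for this. If $g\colon \AA^N\to\AA^c$ is a polynomial map whose leading forms have high collective strength, then there is a polynomial map $\Phi$ with $g(\Phi(z,u))=z$ whose image is exactly the set of regular points of $g$. Thus parametrizations without denominators transfer, along with rational ones, and the degrees of the substituted polynomials may differ. We deduce that for hypersurfaces of bounded degree, the threshold in the theorem of Erman and Riedl can be chosen independently of the number of substituted forms. An example shows that it cannot be independent of both that number and the degree.
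\end{abstract}

\maketitle

\section{Introduction}

The quadric $g=y_1y_2+y_3y_4$ is not a coordinate on $\AA^4$. It does become one after a dominant polynomial substitution, since
\[
g\big(1+u_1u_2,\ z+u_1u_3,\ u_1,\ -u_2z-u_3(1+u_1u_2)\big)=z.
\]
According to the Ananyan--Hochster Principle \cite{AH,ESS}, polynomials $g_1,\dots,g_c$ of high collective strength should resemble independent variables. Erman and Riedl \cite[Theorems 1.1 and 6.1]{ER} confirmed this for unirationality: if the $g_i$ are forms of the same degree and $V(F)$ is unirational, then so is $V(F(g_1,\dots,g_c))$. Can the $g_i$ actually be turned into independent variables, as in the example? We show that they can, by a substitution whose image is as large as the chain rule allows. We work over $\CC$, and strength is measured as in Definition~\ref{defn:sm}.

\begin{theorem}\label{thm:main}
Let $d\geq 2$, and let $g=(g_1,\dots,g_c)\colon\AA^N\to\AA^c$ be given by nonconstant polynomials of degree at most $d$ whose leading forms have collective smooth strength at least
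\[
B(c,d):=(c+1)^{2d^4\,3^{d/2}}.
\]
Then for some $M$ there is a polynomial map $\Phi\colon\AA^c\times\AA^M\to\AA^N$ such that
\[
g(\Phi(z,u))=z,
\]
and such that the image of $\Phi$ is exactly the set of points where the Jacobian matrix of $g$ has rank $c$.
\end{theorem}

The $g_i$ need not be homogeneous or have equal degrees. Because $\Phi$ has no denominators, it can be restricted over any subvariety of $\AA^c$.

\begin{cor}\label{cor:transfer}
Let $g$ be as in Theorem~\ref{thm:main} and let $Z\subseteq\AA^c$ be closed and irreducible. Then $g^{-1}(Z)$ is irreducible, and:
\begin{enumerate}
\item $g^{-1}(Z)$ is unirational if and only if $Z$ is;
\item $g^{-1}(Z)$ is the image of a polynomial map from an affine space if and only if $Z$ is.
\end{enumerate}
\end{cor}

The theorem of Erman and Riedl is the case of (1) where $Z$ is a cone and the $g_i$ are forms of one degree. Part (2) is not a birational statement, and it has content even when $Z$ is a point. For example, it shows that the complement of a smooth projective hypersurface of sufficiently low degree is an image of affine space (Corollary~\ref{cor:complement}).

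In \cite[Theorem 1.1]{ER}, the variety $V(g_0,\dots,g_n)$ must be smooth in a codimension that grows with $n$. Allowing unequal degrees lets us remove this dependence when $\deg F$ is bounded.

\begin{theorem}\label{thm:uniform}
For $d\geq2$ and $D\geq 1$ there is a constant $C(d,D)$ with the following property. Let $n\geq1$ be arbitrary, and let $g_0,\dots,g_n\in\CC[y_0,\dots,y_N]$ be forms of degree $d$ whose Jacobian matrix has rank $n+1$ outside a set of codimension at least $C(d,D)$. Let $F\in\CC[x_0,\dots,x_n]$ be an irreducible form of degree at most $D$. Then the set $V(F(g_0,\dots,g_n))\subseteq\PP^N$ is irreducible, and it is unirational if and only if $V(F)\subseteq \PP^n$ is.
\end{theorem}

The Jacobian hypothesis holds when $V(g_0,\dots,g_n)$ is a complete intersection whose affine cone is smooth in codimension $C(d,D)$; see Remark~\ref{rmk:compare}. So the threshold in \cite[Theorem 1.1]{ER} can be made to depend only on $d$ and $\min(n,\deg F)$. Proposition~\ref{prop:lower} shows that it cannot depend on $d$ alone. For large $n$, Theorem~\ref{thm:uniform} covers maps $\PP^N\dashrightarrow\PP^n$ whose fibers are of general type, where one cannot argue by parametrizing the fibers.

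Unirationality of complete intersections of low degree goes back to Morin \cite{Mor}; see also \cite{PS,HMP}. Beheshti and Riedl \cite{BR} proved it for smooth hypersurfaces of degree $d$ in $\PP^N$ with $N\geq 2^{d!}$, and Cheng \cite{Che} for general ones with $d\geq 6$ and $N\geq2^{(d-1)2^{d-5}}$. These parametrizations, like that of \cite{ER}, are rational maps.\footnote{The preprint \cite{Mag} claims that every smooth projective rationally connected variety in characteristic zero is unirational. We have not verified this and do not use it. It also concerns only rational maps.} The universality theorem of Kazhdan and Ziegler \cite{KZ}, reproved in \cite[Theorem 1.2]{ER}, supplies individual polynomial sections of $g$. Theorem~\ref{thm:main} asks for a polynomial family of sections that passes through every regular point.

As for the size of the threshold, the one in \cite{ER} is a polynomial in $c$ of degree at least $d!/2$. Our exponent is $(\sqrt3+o(1))^d$, which is smaller for large $d$ but larger for small $d$. The only lower bound we prove is linear in $c$ and in $d$. We do not know whether a linear threshold suffices, or even one that is singly exponential in $d$.

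To prove Theorem~\ref{thm:main}, we parametrize the variety of polynomial sections of $g$ of degree at most $\binom d2$. After fixing definitions in \S\ref{sec:background}, we show in \S\ref{sec:sections} that this variety is cut out by equations of high strength and that its members pass through every regular point. In \S\ref{sec:affine} we collect some lemmas on maps from affine space. In \S\ref{sec:ci} we prove that an affine complete intersection of high strength is an image of affine space. The results stated above are deduced in \S\ref{sec:composition}.

\section{Background and definitions}\label{sec:background}

Varieties are irreducible, and the empty set has codimension $\infty$. Write $V=\CC^N$. For a polynomial map $g\colon V\to\AA^c$, let $\Crit(g)$ be the set where the Jacobian matrix has rank less than $c$. Points outside $\Crit(g)$ are called \emph{regular}.

\begin{defn}\label{defn:sm}
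Let $g_1,\dots,g_c$ be polynomials on $V$ of degrees $d_1,\dots,d_c\geq1$, with leading forms $f_1,\dots,f_c$. The \emph{collective smooth strength} of the leading forms is
\[
\sm(g):=\min\ \codim_V V(\nabla f).
\]
Here $f$ ranges over the combinations $\sum_{d_i=\delta}a_if_i$ of leading forms of a common degree $\delta$, with the $a_i$ not all zero.
\end{defn}

We keep the notation $d_i$ and $f_i$ throughout.

\begin{remark}\label{rmk:compare}
For linearly independent forms of one degree, this is the collective smooth strength of \cite[\S2]{ER}. If the $g_i$ are forms of any degrees, then $\sm(g)\geq\codim\Crit(g)$. If they also define a complete intersection $X\subseteq V$, then $\Crit(g)\cap X=\operatorname{Sing}X$. As $\Crit(g)$ is a cone, it follows that $\codim_V\Crit(g)\geq\codim_X\operatorname{Sing}X$.
\end{remark}

We will use two elementary facts about dimension.
\begin{enumerate}
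\item[(D1)] If $p_1,\dots,p_k$ have degree at most $\delta$, where $\delta\geq1$, and $\bar p_j$ is the degree $\delta$ part of $p_j$, then $\dim V(p_1,\dots,p_k)\leq\dim V(\bar p_1,\dots,\bar p_k)$.
\item[(D2)] If $C$ is a closed cone in a vector space and $L$ is a linear subspace, then $\codim C\geq\codim_L(C\cap L)$.
\end{enumerate}
The next lemma is a standard consequence; compare \cite[\S2]{ER}.

\begin{lemma}\label{lem:basic}
Let $g\colon V\to \AA^c$ satisfy $\sm(g)\geq s\geq1$.
\begin{enumerate}
\item We have $\codim\Crit(g)\geq s-c+1$.
\item If $s\geq2c+1$, then $g$ is flat and surjective, every fiber contains a regular point, and the preimage of every closed subvariety of $\AA^c$ is reduced and irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a\in\CC^c\setminus 0$, and let $\delta$ be the largest $d_i$ with $a_i\neq0$. The set where $\sum a_i\nabla g_i$ vanishes is empty if $\delta=1$. It has codimension at least $s$ if $\delta\geq2$, by (D1). Letting $a$ vary in $\PP^{c-1}$ gives (1).

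For (2), part (1) shows that $\Crit(g)$ and $\Crit(f_1,\dots,f_c)$ have codimension at least $c+2$. Hence $V(f_1,\dots,f_c)$ is a complete intersection that is regular in codimension one, and so it is normal. It is connected because it is a cone. Thus the $f_i$ are a regular sequence generating a prime ideal. It follows that for every $z\in\AA^c$, the associated graded ring of $\CC[V]/(g_1-z_1,\dots,g_c-z_c)$ for the degree filtration is the domain $\CC[V]/(f_1,\dots,f_c)$. So every fiber of $g$ is integral of dimension $N-c$, and is not contained in $\Crit(g)$. Since $V$ and $\AA^c$ are smooth, $g$ is flat. Finally, under a flat map with geometrically integral fibers, the preimage of an integral subscheme is integral.
\end{proof}

\section{The variety of polynomial sections}\label{sec:sections}

For $r,e\geq1$, let $L_{r,e}$ be the vector space of polynomial maps $\AA^r\to V$ of degree at most $e$. Let $P_{r,e}$ be the space of tuples $(p_1,\dots,p_c)$ of polynomials on $\AA^r$ with $\deg p_i\leq d_ie$. Composition with $g$ defines a polynomial map
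\[
g_*\colon L_{r,e}\to P_{r,e},
\]
which we write in the monomial basis of $P_{r,e}$. The following lemma extends the Fano Transfer Principle \cite[Lemma 3.1]{ER} from linear maps to maps of degree $e$, and is proved by the same specialization.

\begin{lemma}\label{lem:strength}
If $\sm(g)\geq1$, then the components of $g_*$ coming from $g_i$ have degree $d_i$, and $\sm(g_*)\geq\sm(g)$.
\end{lemma}

\begin{proof}
Each coefficient of $g_i\circ\sigma$ has degree at most $d_i$ in $\sigma$. Its degree $d_i$ part is the corresponding coefficient of $f_i\circ\sigma$. A nontrivial combination of such parts of degree $\delta$ has the form
\[
h(\sigma)=\sum_{d_i=\delta}\lambda_i(f_i\circ\sigma),
\]
where the $\lambda_i$ are linear functionals, not all zero, on the polynomials of degree at most $\delta e$. By polarization, that space is spanned by the powers $p^\delta$ with $\deg p\leq e$. Choose $p$ so that some $\lambda_i(p^\delta)$ is nonzero. On the subspace $\{p\cdot v: v\in V\}\cong V$, the form $h$ restricts to $f=\sum\lambda_i(p^\delta)f_i$. In particular $h\neq0$, which proves the claim about degrees and settles the case $\delta=1$. If $\delta\geq 2$, the cone $V(\nabla h)$ meets this subspace inside $V(\nabla f)$, and we apply (D2).
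\end{proof}

We next find a section through a given regular point $y$. This does not follow from Lemma~\ref{lem:strength}. Once $y$ is fixed, the equations of low order involve the low order Taylor coefficients of $g$ at $y$, and these can have small strength. We use the regularity of $y$ for the equations of low order and strength for the others.

\begin{prop}\label{prop:section}
Suppose that all $d_i\leq d$, where $d\geq2$. Put $e=\binom d2$, and assume $\sm(g)\geq2\dim P_{c,e}$. Then for every regular point $y$ there is $\sigma\in L_{c,e}$ with $g\circ\sigma=\mathrm{id}$ and $\sigma(g(y))=y$.
\end{prop}

\begin{proof}
After translating $\AA^c$, we may assume that $g(y)=0$. Let $L\subseteq L_{c,e}$ and $R\subseteq P_{c,e}$ be the subspaces of elements vanishing at $z=0$, and consider
\[
\Psi\colon L\to R,\qquad \Psi(\tau)=g(y+\tau(z)).
\]
For a nonzero functional $\lambda=(\lambda_1,\dots,\lambda_c)$ on $R$, let $C_\lambda\subseteq L$ be the set where $\lambda\circ d\Psi=0$. It is defined by the vector equations
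\begin{equation}\label{eq:crit}
\sum_{i}\lambda_i\big(z^\beta\,\nabla g_i(y+\tau(z))\big)=0,\qquad 1\leq|\beta|\leq e.
\end{equation}
We claim that $\codim C_\lambda\geq\sm(g)$. Let $k_i$ be the largest degree of a monomial on which $\lambda_i$ is nonzero, with $k_i=0$ if $\lambda_i=0$.

Suppose first that $k:=\max k_i$ is at most $e$. Choose $\beta$ with $|\beta|=k$ such that some $\lambda_i(z^\beta)\neq0$. Since $\tau(0)=0$, equation \eqref{eq:crit} for this $\beta$ reads $\sum_i\lambda_i(z^\beta)\nabla g_i(y)=0$. This is impossible at a regular point, so $C_\lambda$ is empty.

Now suppose that $k>e$. For $1\leq\delta\leq d+1$, put $b_\delta=e-\binom{\delta-1}2$. Thus
\[
b_1=e,\qquad b_{\delta+1}=b_\delta-(\delta-1),\qquad b_{d+1}=0.
\]
Some index $i$ satisfies $k_i>b_{d_i}$. Among these, choose $i_0$ with $\delta:=d_{i_0}$ as large as possible. Then $\delta\geq2$, because $k_i\leq e$ when $d_i=1$. Choose $\alpha$ with $\lambda_{i_0}(z^\alpha)\neq0$ and $b_\delta<|\alpha|\leq\delta e$. Since $b_{\delta+1}<e$ and $|\alpha|\geq(b_{\delta+1}+1)+(\delta-1)$, we can write
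\[
\alpha=\beta+\gamma_1+\dots+\gamma_{\delta-1},\qquad b_{\delta+1}<|\beta|\leq e,\qquad 1\leq|\gamma_l|\leq e.
\]
Consider \eqref{eq:crit} for this $\beta$. If $d_i>\delta$, then $k_i\leq b_{d_i}\leq b_{\delta+1}<|\beta|$, so the $i$th summand vanishes. The equation therefore has degree at most $\delta-1$ in $\tau$, and its part of degree $\delta-1$ is
\[
\sum_{d_i=\delta}\lambda_i\big(z^\beta\,\nabla f_i(\tau(z))\big).
\]
By polarization, $z^{\gamma_1}\cdots z^{\gamma_{\delta-1}}$ is a combination of powers $p^{\delta-1}$ with $p(0)=0$ and $\deg p\leq e$. Hence there is such a $p$ with $\lambda_{i_0}(z^\beta p^{\delta-1})\neq0$. For $\tau=p\cdot v$, the last display becomes the gradient at $v$ of $\sum_{d_i=\delta}\lambda_i(z^\beta p^{\delta-1})f_i$. The claim now follows from (D1) and (D2).

Letting $\lambda$ vary, we get
\[
\codim\Crit(\Psi)\geq\sm(g)-\dim R+1>\dim R.
\]
The fiber $\Psi^{-1}(0)$ contains $0$, so it has codimension at most $\dim R$, and therefore it contains a regular point of $\Psi$. Thus $\im\Psi$ contains a neighborhood of $0$. In particular $g(y+\tau(z))=az$ for some $\tau\in L$ and some scalar $a\neq0$. Take $\sigma(z)=y+\tau(z/a)$.
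\end{proof}

\section{Maps from affine space}\label{sec:affine}

In \S\ref{sec:ci} we will solve a succession of linear systems whose matrices drop rank in codimension two. The following notion lets us do this without introducing denominators.

\begin{defn}
A variety $Y$ has \emph{property $(*)$} if, for every closed $C\subseteq Y$ of codimension at least two, there is a dominant morphism from an affine space to $Y\setminus C$.
\end{defn}

Removing a closed set of codimension at least two preserves $(*)$. Part (1) of the next lemma is due to Gromov \cite{Gro} and Winkelmann \cite{Win}, and we recall the short proof.

\begin{lemma}\label{lem:star}
\hfill
\begin{enumerate}
\item Affine space has property $(*)$.
\item Suppose that $Y$ has property $(*)$. Let $A$ be an $a\times k$ matrix of regular functions on $Y$, of rank $a$ everywhere, and let $b$ be a vector of $a$ regular functions. Then $Y'=\{(y,\tau)\in Y\times\AA^k: b(y)+A(y)\tau=0\}$ has property $(*)$.
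\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C\subseteq\AA^r$ have codimension at least two. We may assume $0\notin C$. A general line through $0$ misses the closure of $C$ in $\PP^r$, so we may assume that all the coordinate axes do. The projection of $C$ along the $j$th axis is then closed and misses $0$. Hence there is a polynomial $p_j$, independent of $x_j$, that vanishes on $C$ and has $p_j(0)=1$. Let $\theta_{j,t}$ be the automorphism that adds $tp_j(x)$ to $x_j$. It fixes $C$ pointwise. So the map $(t_1,\dots,t_r)\mapsto\theta_{r,t_r}\cdots\theta_{1,t_1}(0)$ avoids $C$. It is dominant because its differential at the origin is the identity.

(2) Let $C'\subseteq Y'$ be closed of codimension at least two. The set $C$ of points of $Y$ whose entire fiber lies in $C'$ is closed of codimension at least two. Choose a dominant morphism $\AA^r\to Y\setminus C$ and put $Y''=\AA^r\times_YY'$. Over the coordinate ring of $\AA^r$, the matrix $A$ defines a surjection of modules, and its kernel is free by the Quillen--Suslin theorem. Therefore $Y''\cong\AA^{r+k-a}$. The preimage of $C'$ has codimension at least one in every fiber of $Y''\to\AA^r$, and at least two in the general fiber. So it has codimension at least two in $Y''$. Since $Y''\to Y'$ is dominant, (1) finishes the proof.
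\end{proof}

We also need to reach the points that a parametrization misses. As in \cite{BDES}, we view them as limits along Laurent polynomials and enlarge the image step by step. For surjections from affine space onto complete or subelliptic varieties, see \cite{AKZ,Kus}.

\begin{lemma}\label{lem:enlarge}
Let $X\subseteq\AA^N$ be the closure of the image of a polynomial map $\phi\colon\AA^M\to\AA^N$. Then $X$ is the image of a polynomial map $\AA^{M'}\to\AA^N$ for some $M'$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component of the closure of $X\setminus\im\phi$. By noetherian induction, it is enough to find a polynomial map to $X$ whose image contains $\im\phi$ and a dense open subset of $\Sigma$.

The closure $\Gamma\subseteq\PP^M\times X$ of the graph of $\phi$ surjects onto $X$. Choose a point of $\Gamma$ over the generic point of $\Sigma$, and a discrete valuation ring of $\CC(\Gamma)$ dominating its local ring. Write the completion of the valuation ring as $K[[\epsilon]]$, with $K\supseteq\CC$. We obtain $a\geq0$ and $p\in K[[\epsilon]]^M$ such that $\phi(\epsilon^{-a}p)$ lies in $K[[\epsilon]]^N$, with constant term $\eta\in K^N$ a generic point of $\Sigma$. Let $\delta=\deg\phi$, let $\tilde\phi(w_0,w)=w_0^\delta\phi(w/w_0)$, and let $k=a\delta$. Then
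\begin{equation}\label{eq:limit}
\tilde\phi(\epsilon^a,p)\equiv\epsilon^k\eta\pmod{\epsilon^{k+1}}.
\end{equation}
Truncate $p$ modulo $\epsilon^{k+1}$. Its coefficients and the entries of $\eta$ lie in a finitely generated $\CC$-subalgebra $R\subseteq K$.

We may assume that $R$ is smooth and of the form $\CC[u_0,\dots,u_r]/(h)$. To see this, take a Noether normalization $R_0\subseteq R$ and an element $\theta\in R$ generating the extension of fraction fields. For a suitable nonzero $q\in R_0$, the ring $R[1/q]$ is smooth and equals $R_0[1/q,\theta]$. Put $\xi=\theta+1/q$. Then $1/q=\xi-\theta$ is integral over $R_0[\xi]$. Multiplying an integral equation by a power of $q$ shows that $1/q\in R_0[\xi]$. Hence $R[1/q]=R_0[\xi]$, which has the required form.

By smoothness, the surjection $\CC[u]/(h^{k+1})\to R$ has a $\CC$-algebra section. Extend it to a homomorphism $R[\epsilon]/(\epsilon^{k+1})\to\CC[u]/(h^{k+1})$ by $\epsilon\mapsto h$. Let $P(u)$ and $H(u)$ be vectors of polynomials representing the images of $p$ and $\eta$. If $v$ is a vector of $M$ new variables, then \eqref{eq:limit} gives
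\[
\tilde\phi(h^a,P+h^{k+1}v)\equiv h^kH\pmod{h^{k+1}}.
\]
Consequently
\[
\phi'(u,v):=\phi\big(h^{-a}(P+h^{k+1}v)\big)
\]
is a polynomial map, and it is congruent to $H$ modulo $h$. Where $h\neq0$, its image is $\im\phi$. In particular $\phi'$ takes values in $X$. Where $h=0$, it dominates $\Sigma$, since $H$ reduces to $\eta$.
\end{proof}

\section{Polynomial parametrization of complete intersections}\label{sec:ci}

\begin{theorem}\label{thm:ci}
Let $d\geq2$, and let $g_1,\dots,g_c$ be nonconstant polynomials on $V$ of degree at most $d$ with
\[
\sm(g)\geq B_0(c,d):=(20c)^{(2d+1)3^{(d-1)/2}}.
\]
Then $X=V(g_1,\dots,g_c)\subseteq V$ is the image of a polynomial map from an affine space.
\end{theorem}

The underlying idea is classical. One looks for affine subspaces on which the equations become linear, and for a fixed direction this imposes equations of lower degree on the base point. Cheng \cite{Che} does this with highly tangent lines, one equation at a time, and obtains dominance by moving the point of tangency in a linear space. We obtain dominance in the same way. However, we treat all equations of top degree together, and we always keep one more unknown than there are equations, so that Lemma~\ref{lem:star} applies.

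We begin with the bookkeeping, which depends only on the degrees. Let $\be_1,\dots,\be_c$ be the standard basis of $\CC^c$. A \emph{term} is an expression $\mu\be_i$, where $\mu$ is a monomial of degree at most $d_i$ in auxiliary variables. Its \emph{depth} is $d-d_i+\deg\mu$, which is at most $d$. Start with $E_0=\{\be_1,\dots,\be_c\}$. For $j=0,\dots,d-1$, define:
\begin{itemize}
\item $S_j$, the set of elements of $E_j$ of depth $j$, and $a_j=|S_j|$;
\item $T_j$, a set of $a_j+1$ new variables;
\item $E_{j+1}$, the set of terms $\mu\nu$, where $\nu\in E_j$ and $\mu$ is a monomial in $T_j$ (possibly $1$), subject to $\deg\mu\geq2$ if $\nu\in S_j$.
\end{itemize}
The elements of $E_j$ involve only the variables $T_{<j}:=T_0\cup\dots\cup T_{j-1}$, and they have depth at least $j$. Also $E_j\setminus S_j\subseteq E_{j+1}$. Hence
\[
E:=E_0\cup\dots\cup E_d=S_0\sqcup\dots\sqcup S_{d-1}\sqcup E_d
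\]
is the decomposition of $E$ by depth. Put $m_j=|T_0|+\dots+|T_j|$.

\begin{lemma}\label{lem:count}
For $0\leq j\leq d-1$, the following hold.
\begin{enumerate}
\item If $\nu\in S_j$ and $t\in T_j$, then $t\nu$ is a term and $t\nu\notin E$.
\item We have $m_j\leq(20c)^{3^{j/2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an element of $E\setminus E_0$, and let $T_l$ be the last set of variables that it involves. The element lies in $E_{l+1}$, so it equals $\mu\nu$ with $\nu\in E_l$ and $\mu\neq1$ a monomial in $T_l$. Either $\nu$ has depth greater than $l$, or $\deg\mu\geq2$. So $\mu\nu$ has depth at least $l+2$. This gives (1), since the term there has depth $j+1\leq d$.

Suppose now that $\mu\nu$ has depth $j\leq d-1$, so that $l\leq j-2$. Removing one variable from $\mu$ gives an element of $S_{j-1}$, except when $l=j-2$, $\nu\in S_{j-2}$ and $\deg\mu=2$. It follows that $a_0+a_1\leq c$, and that for $j\geq2$,
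\[
a_j\leq c+a_{j-1}m_{j-2}+a_{j-2}\binom{a_{j-2}+2}2\leq c+m_{j-1}m_{j-2}+\tfrac12m_{j-2}^3.
\]
Thus $m_0\leq m_1\leq c+2$, and (2) holds for $j\leq1$. For $j\geq2$, put $x=(20c)^{3^{(j-2)/2}}\geq20c$. By induction,
\[
m_j=m_{j-1}+a_j+1\leq x^{\sqrt3}+x+x^{\sqrt3+1}+\tfrac12x^3\leq x^3.
\]
The last inequality holds because $20^{\sqrt3-3}+20^{-2}+20^{\sqrt3-2}<0.48$.
\end{proof}

Let $Q_j$ be the vector space spanned by the terms in the variables $T_{<j}$ that do not belong to $E_j$. Its elements are $c$-tuples of polynomials, and we write $q_\nu$ for the coefficient of a term $\nu$ in a tuple $q$. We have $0=Q_0\subseteq Q_1\subseteq\dots\subseteq Q_d$.

Take $q\in Q_{j+1}$ and substitute numbers $\tau=(\tau_t)_{t\in T_j}$ for the variables $T_j$. By the definition of $E_{j+1}$, the result lies in $Q_j$ if and only if
\begin{equation}\label{eq:linear}
q_\nu+\sum_{t\in T_j}q_{t\nu}\,\tau_t=0\qquad\text{for all }\nu\in S_j.
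\end{equation}
Let $A_j(q)=(q_{t\nu})$ be the $a_j\times(a_j+1)$ matrix of this system, and let $I_j\subseteq Q_{j+1}\times\CC^{T_j}$ be the variety of pairs $(q,\tau)$ that satisfy it.

\begin{lemma}\label{lem:step}
The set of $q\in Q_{j+1}$ for which $A_j(q)$ has rank less than $a_j$ has codimension at least two. The substitution map $I_j\to Q_j$ is smooth.
\end{lemma}

\begin{proof}
The entries of $A_j$ and the $q_\nu$ with $\nu\in S_j$ are distinct coordinates on $Q_{j+1}$. This gives the first statement, and it shows that $I_j$ is isomorphic to an affine space. For fixed $\tau$, the solutions $q$ of \eqref{eq:linear} form a vector space containing $Q_j$. On this space substitution is linear, and it is the identity on $Q_j$. So the differential of $I_j\to Q_j$ is everywhere surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Let $T=T_{<d}$ and $m=|T|$. Then $m=d+\sum a_j\geq3$, and $m\leq(20c)^{3^{(d-1)/2}}$ by Lemma~\ref{lem:count}.

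\emph{Step 1: a flat map to $Q_d$.} Put
\[
\Lambda=\bigoplus_{t\in T}\Lambda_t\quad\text{with }\Lambda_t=\CC^m,\qquad W=\prod_{t\in T}(\Lambda_t\setminus0).
\]
Let $P=P_{m^2,1}$ be the space of tuples $p$ of polynomials on $\Lambda$ with $\deg p_i\leq d_i$, and consider
\[
g_*\colon V\times\Hom(\Lambda,V)\to P,\qquad(x,\iota)\mapsto g(x+\iota(\,\cdot\,)).
\]
We have $\dim P\leq c\binom{m^2+d}d\leq cm^{2d}$, so $2\dim P+1\leq B_0(c,d)$. By Lemma~\ref{lem:strength}, the conclusions of Lemma~\ref{lem:basic}(2) hold for $g_*$, as they do for $g$.

For $p\in P$ and $w\in W$, let $p^w=p(\sum_{t\in T}t\,w_t)$, a tuple of polynomials in the variables $T$. The coefficient of a term $\nu=t^\alpha\be_i$ in $p^w$ is $p_{[\nu]}(w)$, where $p_{[\nu]}$ denotes the part of $p_i$ of multidegree $\alpha$ with respect to the summands $\Lambda_t$. For fixed $w$, these coefficients are linearly independent functions of $p$. Define
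\[
P'=\{p\in P:\ p_{[\nu]}=0\text{ for all }\nu\in E_d\}.
\]
For each $w$, the map $p\mapsto p^w$ is a linear surjection $P'\to Q_d$. So $P'\times W\to Q_d$ is smooth.

The terms in $E_d$ have depth $d$, so the conditions defining $P'$ involve only the degree $d_i$ part of each $p_i$. For $p=g_*(x,\iota)$, that part is $f_i\circ\iota$, which does not depend on $x$. Hence $g_*^{-1}(P')=V\times G$ for a subvariety $G\subseteq\Hom(\Lambda,V)$. We obtain a flat map
\[
\kappa_d\colon Y_d:=V\times G\times W\to Q_d,\qquad(x,\iota,w)\mapsto g_*(x,\iota)^w.
\]

\emph{Step 2: solving the linear systems.} Suppose that we have a variety $Y_{j+1}$ and a flat map $\kappa_{j+1}\colon Y_{j+1}\to Q_{j+1}$. Let $\Delta_{j+1}\subseteq Y_{j+1}$ be the set where $A_j\circ\kappa_{j+1}$ has rank less than $a_j$. By flatness and Lemma~\ref{lem:step}, it has codimension at least two. Put
\[
Y_j=(Y_{j+1}\setminus\Delta_{j+1})\times_{Q_{j+1}}I_j.
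\]
This is an $\AA^1$-bundle over $Y_{j+1}\setminus\Delta_{j+1}$, so it is a variety. The composite $\kappa_j\colon Y_j\to I_j\to Q_j$ is flat, again by Lemma~\ref{lem:step}.

After $d$ steps we reach $Y_0$, whose points have the form $(x,\iota,w,\tau)$ with $\tau\in\CC^T$. At such a point, $\kappa_0$ takes the value $g(x+\iota(\sum\tau_tw_t))$, which lies in $Q_0=0$. We therefore have a morphism
\[
\psi\colon Y_0\to X\times G,\qquad(x,\iota,w,\tau)\mapsto\Big(x+\iota\Big(\sum_{t\in T}\tau_tw_t\Big),\ \iota\Big).
\]

\emph{Step 3: the map $\psi$ is dominant.} Let $P''=\{p\in P':p(0)=0\}$. Then $g_*^{-1}(P'')=X\times G$, and this variety surjects onto $P''$. Let
\[
J=\{(p,w)\in P''\times W:\ p_{[\nu]}(w)=0\text{ for all }\nu\in E\}.
\]
This is a vector bundle over $W$, and so it is irreducible. As $(p,w)$ varies in $J$, the coefficients of $p^w$ at terms outside $E$ take arbitrary values. By Lemma~\ref{lem:count}(1), there is a dense open set $J^\circ\subseteq J$ on which, for every $j$, the matrix $\big((p^w)_{t\nu}\big)_{\nu\in S_j,\,t\in T_j}$ has rank $a_j$.

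The projection $J\to P''$ is surjective. Indeed, fix $p\in P''$. The equations with $\nu\in E_0\cup E_d$ hold for all $w$, and fewer than $m$ equations remain. Order $T$ and choose the vectors $w_t$ in turn. At stage $t$, impose the equations in which $t$ is the last variable to occur in $\nu$. These are fewer than $m$ homogeneous equations of positive degree in $w_t\in\CC^m$, so they have a nonzero solution.

It follows that $J^\circ$ dominates $P''$. So for general $(x,\iota)\in X\times G$, there is $w$ with $(g_*(x,\iota),w)\in J^\circ$. For this choice, each of the successive systems \eqref{eq:linear} has full rank and has $0$ as a solution. Thus $(x,\iota,w,0)$ is a point of $Y_0$, and $\psi$ sends it to $(x,\iota)$.

\emph{Step 4: fixing $\iota$.} Choose a general point $\iota\in G$, and use a subscript $\iota$ for fibers over it. By Step 3, $Y_{0,\iota}$ dominates $X$. By the theorem on the dimension of a general fiber, $\Delta_{j,\iota}$ has codimension at least two in $Y_{j,\iota}$ for $1\leq j\leq d$. The variety $Y_{d,\iota}=V\times W$ is the complement of a closed set of codimension at least two in an affine space. By Lemma~\ref{lem:star} and descending induction on $j$, every $Y_{j,\iota}$ has property $(*)$. In particular $Y_{0,\iota}$, and hence $X$, receives a dominant morphism from an affine space. Now apply Lemma~\ref{lem:enlarge}.
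\end{proof}

\begin{cor}\label{cor:complement}
Let $V(f)\subseteq\PP^N$ be a smooth hypersurface of degree $d\geq2$, with $N+1\geq B_0(1,d)$. Then there is a surjective morphism from an affine space to $\PP^N\setminus V(f)$.
\end{cor}

\begin{proof}
We have $\sm(f-1)=N+1$, and $V(f-1)\subseteq\AA^{N+1}$ surjects onto $\PP^N\setminus V(f)$.
\end{proof}

\section{Substitutions of high collective strength}\label{sec:composition}

We now apply Theorem~\ref{thm:ci} to the variety of sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e=\binom d2$ and $c'=\dim P_{c,e}$, and set
\[
\mathcal S=\{\sigma\in L_{c,e}:\ g\circ\sigma=\mathrm{id}\}.
\]
By Lemma~\ref{lem:strength}, $\mathcal S$ is defined by $c'$ nonconstant polynomials of degree at most $d$ whose leading forms have collective smooth strength at least $B(c,d)$. We have
\[
20c'\leq20c\binom{c+de}{c}\leq(c+1)^{de+5}\leq(c+1)^{d^3}
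\]
and $(2d+1)3^{(d-1)/2}\leq2d\,3^{d/2}$. Hence $2c'\leq B_0(c',d)\leq B(c,d)$.

Theorem~\ref{thm:ci} gives a polynomial surjection $\AA^M\to\mathcal S$, which we write as $u\mapsto\sigma_u$. Define $\Phi(z,u)=\sigma_u(z)$. This is a polynomial map with $g(\Phi(z,u))=z$. By the chain rule, every point of its image is regular. By Proposition~\ref{prop:section}, every regular point is in its image.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
By Lemma~\ref{lem:basic}, $g^{-1}(Z)$ is irreducible, surjects onto $Z$, and is not contained in $\Crit(g)$. Surjectivity gives both ``only if'' statements. The map $\Phi$ sends $Z\times\AA^M$ onto the dense open set $g^{-1}(Z)\setminus\Crit(g)$. This gives the converse in (1), and together with Lemma~\ref{lem:enlarge} it gives the converse in (2).
\end{proof}

\begin{remark}
The map $\Phi$ remains dominant when $u$ is restricted to a general affine subspace of dimension $N-c$. So there is an injective $\CC$-algebra endomorphism of $\CC[y_1,\dots,y_N]$ that sends $g_i$ to $y_i$ for $1\leq i\leq c$. It cannot be an automorphism unless $\Crit(g)$ is empty.
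\end{remark}

\begin{remark}
For inhomogeneous polynomials, it is not enough to assume that $\Crit(g)$ has high codimension. The polynomial $g=y_1+y_1^2y_2$ has no critical points. But $y_1$ is a nonconstant unit on the fiber $g=1$, so no morphism from an affine space dominates that fiber.
\end{remark}

For Theorem~\ref{thm:uniform}, we first express $F$ in terms of boundedly many forms of high strength. This is the regularization procedure of Schmidt \cite{Sch} and Ananyan--Hochster \cite{AH}. It rests on the following fact \cite[Proposition $\mathrm{III}_C$]{Sch}, \cite[Theorem A]{AH}: a form $f$ of degree $\delta\geq2$ with $\codim V(\nabla f)\leq s$ is a sum of products of two forms of positive degree, where the number of products is bounded in terms of $\delta$ and $s$.

\begin{lemma}\label{lem:regularize}
Fix $D\geq1$ and a function $\Theta\colon\mathbb N\to\mathbb R$. There is $r_0$ such that every nonconstant form $F$ of degree at most $D$, in any number of variables, is a polynomial in nonconstant forms $h_1,\dots,h_r$ of degree at most $D$, where $r\leq r_0$ and $\sm(h)\geq\Theta(r)$.
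\end{lemma}

\begin{proof}
Start with the list $h=(F)$. If the current list has length $r$ and $\sm(h)<\Theta(r)$, choose a combination $f$ that realizes $\sm(h)$, and a form $h_i$ occurring in it with nonzero coefficient. If $f=0$, delete $h_i$. Otherwise $\deg f\geq2$, and we replace $h_i$ by the factors in an expression for $f$ as above. In both cases $F$ remains a polynomial in the members of the list.

The vector counting the members of degrees $D,D-1,\dots,1$ decreases lexicographically at each step. Each such vector has only finitely many possible successors, in terms of $D$ and $\Theta$. By K\"onig's lemma, the process stops at a list of bounded length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Apply Lemma~\ref{lem:regularize} with $\Theta(r)=B(r,dD)+r$, and put $C(d,D)=B(r_0,dD)$. Write $F=\tilde F(h_1,\dots,h_r)$ as in the lemma, and let $Z=V(\tilde F)\subseteq\AA^r$.

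By Lemma~\ref{lem:basic}(1), $\codim\Crit(h)\geq B(r,dD)$. The chain rule gives
\[
\Crit(h\circ g)\subseteq\Crit(g)\cup g^{-1}(\Crit(h)).
\]
Since $g$ is smooth outside $\Crit(g)$, this union has codimension at least $B(r,dD)$. The components of $h\circ g$ are thus nonconstant forms of degree at most $dD$, and $\sm(h\circ g)\geq B(r,dD)$ by Remark~\ref{rmk:compare}. So both $h$ and $h\circ g$ satisfy the hypothesis of Theorem~\ref{thm:main}, with $dD$ in place of $d$.

The affine cones over $V(F)$ and $V(F\circ g)$ are $h^{-1}(Z)$ and $(h\circ g)^{-1}(Z)$. The first is irreducible and surjects onto $Z$, so $Z$ is irreducible. By Corollary~\ref{cor:transfer}, the second is irreducible too, and each of them is unirational exactly when $Z$ is. Finally, a projective variety is unirational if and only if its affine cone is.
\end{proof}

We close by showing that the threshold must grow when $n$ and $\deg F$ both do.

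\begin{prop}\label{prop:lower}
Let $d\geq2$, $n\geq3$ and $N=dn-1$. There are forms $g_0,\dots,g_n$ of degree $d$ that define a smooth complete intersection of dimension $(d-1)n-2$ in $\PP^N$, and a rational hypersurface $V(F)\subseteq\PP^n$, such that no component of $V(F(g_0,\dots,g_n))$ is unirational.
\end{prop}

\begin{proof}
Let $\rho\colon\PP^{n-1}\to\PP^n$ be given by general forms of degree $n$. It is a general projection of a Veronese variety, so it is birational onto a hypersurface $V(F)$. Let $\mathcal Q=\cO^{n+1}/\cO(-1)$ on $\PP^n$. Consider the rank $n$ bundle
\[
\mathcal E=\cO(d)\boxtimes\rho^*\mathcal Q\quad\text{on }\PP^N\times\PP^{n-1}.
\]
Each tuple $g$ of $n+1$ forms of degree $d$ defines a section of $\mathcal E$, and these sections generate $\mathcal E$. For general $g$, the variety $V(g_0,\dots,g_n)$ is a smooth complete intersection, and the zero locus
\[
Y=\{(y,u):\ g(y)\in\CC\cdot\rho(u)\}
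\]
of the section is smooth of pure dimension $N-1$. Since $\det\mathcal E=\cO(dn,n)$, adjunction shows that the canonical bundle of $Y$ is trivial. So no component of $Y$ is unirational.

The projection $Y\to V(F\circ g)$ is bijective over the open set where $g(y)\neq0$ and $\rho$ is an isomorphism over a neighborhood of $[g(y)]$ in $V(F)$. This open set is dense, because $g\colon\AA^{N+1}\to\AA^{n+1}$ is flat. Hence each component of $V(F\circ g)$ is birational to a component of $Y$.
\end{proof}

By Remark~\ref{rmk:compare}, these examples have $\sm(g)\geq\codim\Crit(g)\geq(d-1)n-1$. So for $c\geq4$, any threshold for which Theorem~\ref{thm:main} holds must exceed $(d-1)(c-1)-1$.

\end{document}
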